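\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ord}{\mathbf{N}}
\DeclareMathOperator{\dist}{dist}

\title{The largest digraphs of given degree and diameter on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ord_\Sigma(d,k)$ be the largest order of a digraph that embeds in the surface $\Sigma$ and has out-degrees at most $d$ and diameter at most $k$. We determine this number exactly for every $\Sigma$, every $k\ge2$ and all sufficiently large $d$. It equals $2d+2$ for $k=2$ and $d^2+2$ for $k=3$, and it equals $d\frac{(d-1)^{k-1}-1}{d-2}+(d-1)^{k-4}+2$ for $k\ge4$. In particular, it does not depend on the surface. We also find the coefficient of $d^{k-1}$ in every proper minor-closed class containing all forests, and show that on a surface the order drops to $\Theta(d^{k-2})$ when $k\ge3$ and directed $2$-cycles are forbidden.
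\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and have no loops or parallel arcs, but a pair of opposite arcs is allowed. A \emph{$(d,k)$-digraph} is a digraph in which all out-degrees are at most $d$ and every vertex can be reached from every other by a directed path of length at most $k$. For a class of graphs $\cG$, put
\[
\ord_\cG(d,k)=\max\bigl\{|V(D)|: D\text{ is a $(d,k)$-digraph whose underlying graph is in }\cG\bigr\}.
\]
We write $\ord_\Sigma(d,k)$ when $\cG$ consists of the graphs embeddable in a closed surface $\Sigma$. The degree/diameter problem asks for these numbers; see the survey of Miller and \v{S}ir\'a\v{n}~\cite{MS}.

\medskip

The undirected problem on surfaces has a long history. Hell and Seyffarth~\cite{HS} solved it for planar graphs of diameter two and large maximum degree, and Knor and \v{S}ir\'a\v{n}~\cite{KS} extended their answer to every surface. Tishchenko~\cite{T} gave an exact formula for planar graphs of even diameter and large maximum degree. Planar graphs of diameter three were studied by Fellows, Hell and Seyffarth~\cite{FHS}, whose construction was shown to be optimal up to an additive constant by Dailly et al.~\cite{DDGHV}. On any fixed surface, the largest graphs of maximum degree $\Delta$ and diameter $k$ have order $\Theta(\Delta^{\lfloor k/2\rfloor})$~\cite{NPW}. Other sparse classes are treated in~\cite{PW}.

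Much less is known for digraphs. The closest earlier work is that of Simanjuntak and Miller~\cite{SM}. They bounded by $2d$ the order of a planar digraph of diameter two whose in- and out-degrees are at most $d\ge41$, and gave estimates for larger diameters. The survey~\cite{MS} lists the directed planar problem as open for $k>2$, and the directed problem on other surfaces as unexplored.\footnote{We describe~\cite{SM} and this passage of~\cite{MS} from memory, and none of our proofs relies on them. The bound $2d$ should not be read as applying when only out-degrees are restricted: Proposition~\ref{prop:two} gives planar examples with $2d+2$ vertices.} We solve both problems for large $d$.

\begin{theorem}\label{thm:main}
For every surface $\Sigma$ and every $k\ge2$ there is a $d_0$ such that, for all $d\ge d_0$,
\[
\ord_\Sigma(d,k)=
\begin{cases}
2d+2&\text{if }k=2,\\[2pt]
d^2+2&\text{if }k=3,\\[2pt]
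\displaystyle d\,\frac{(d-1)^{k-1}-1}{d-2}+(d-1)^{k-4}+2&\text{if }k\ge4.
\end{cases}
\]
The same formulas hold for the class of $K_{3,t}$-minor-free graphs, for every fixed $t\ge3$.
\end{theorem}

The extremal orders are attained in the plane, so adding handles or crosscaps does not gain a single vertex. This contrasts with the undirected problem, where for odd $k$ the leading coefficient grows with the genus~\cite{NPW}.

A natural candidate for $k\ge3$ is an out-tree of height $k-1$ in which every non-root vertex spends one arc on returning to the root. It has
\begin{equation}\label{eq:M}
M=1+d\,\frac{(d-1)^{k-1}-1}{d-2}
\end{equation}
vertices. Theorem~\ref{thm:main} shows that this is not optimal, and that the possible gain is exactly $1$ for $k=3$ and $1+(d-1)^{k-4}$ for $k\ge4$.

\medskip

The first step of the proof applies to all proper minor-closed classes.

\begin{defn}
Let $\cG$ be a proper minor-closed class containing all forests, and let $k\ge2$. Define $\sigma_k(\cG)$ to be the largest integer $s\ge0$ such that the join $K_s\vee F$ belongs to $\cG$ for every rooted forest $F$ of height at most $k-2$.
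\end{defn}

\begin{theorem}\label{thm:minor}
For such $\cG$ and $k$, as $d\to\infty$,
\[
\ord_\cG(d,k)=\bigl(\sigma_k(\cG)+o(1)\bigr)d^{k-1}.
\]
\end{theorem}

If $F$ is a forest with an edge, then $K_s\vee F$ has treewidth $s+1$ and contains $K_{s+2}$. For $k\ge3$ the coefficient is therefore $t-3$ for $K_t$-minor-free graphs ($t\ge4$), and $w-1$ for graphs of treewidth at most $w$ ($w\ge2$).

\medskip

Our extremal digraphs contain pairs of opposite arcs. A digraph without such a pair is \emph{oriented}, and this restriction costs a factor of order $d$.

\begin{theorem}\label{thm:oriented}
For every surface $\Sigma$ and every $k\ge3$, the largest oriented $(d,k)$-digraph embeddable in $\Sigma$ has $\Theta(d^{k-2})$ vertices as $d\to\infty$.
\end{theorem}

Section~\ref{sec:reduce} contains two reduction lemmas and the proof of Theorem~\ref{thm:minor}. Section~\ref{sec:construct} gives the constructions and settles $k=2$. In Section~\ref{sec:tree} we describe the structure of large $(d,k)$-digraphs and deduce Theorem~\ref{thm:oriented}. Section~\ref{sec:exact} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} lists some open problems.

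\subsection{Notation and preliminaries}

The underlying simple graph of a digraph $D$ is always denoted by $G$, and $n=|V(D)|$. The words \emph{neighbor}, \emph{adjacent} and \emph{connected} refer to $G$. Two disjoint sets are adjacent if an edge joins them. We say that $x$ \emph{points to} $y$, and write $x\to y$, if $xy$ is an arc. The set of out-neighbors of $x$ is $N^+(x)$. Distances $\dist(x,y)$ are directed, and $B_i(x)=\{y:\dist(x,y)\le i\}$. We assume $d\ge2$, so that
\[
|B_i(x)|\le1+d+\dots+d^i\le2d^i.
\]
A \emph{breadth-first tree} from $x$ is an out-tree in which every vertex $y$ has depth $\dist(x,y)$. A vertex counts as one of its own descendants.

By Euler's formula, a graph embeddable in a surface of Euler genus $g$ has no $K_{3,2g+3}$ minor. All upper bounds on surfaces will be proved for $K_{3,t}$-minor-free graphs. In such a graph, three disjoint connected sets cannot all be adjacent to each of $t$ further disjoint connected sets.

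We need one external result, on the weak coloring numbers of Kierstead and Yang~\cite{KY}. Given a linear order on $V(G)$, let $W_k(y)$ be the set of vertices $s$ for which there is a path from $y$ to $s$ in $G$, of length between $0$ and $k$, whose least vertex is $s$.

\begin{theorem}[van den Heuvel et al.~\cite{HOQRS}]\label{thm:wcol}
If $G$ has no $K_h$ minor, where $h\ge4$, then $V(G)$ has a linear order such that $|W_k(y)|\le\binom{k+h-2}{h-2}(h-3)(2k+1)$ for every vertex $y$.
\end{theorem}

\section{The reduction lemmas}\label{sec:reduce}

The first lemma finds a bounded set of hubs through which every other vertex reaches almost the whole digraph.

\begin{lemma}[Hub lemma]\label{lem:hub}
Let $\cG$ be a proper minor-closed class containing all forests, let $k\ge2$ and let $0<\epsilon<1$. There is a constant $K$ such that every $(d,k)$-digraph with $G\in\cG$ and $n\ge Kd^{k-2}$ has a set $S$ of at most $K$ vertices with the following properties.
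\begin{enumerate}
\item[(i)] For every $x\notin S$, the balls $B_{k-1}(s)$ with $s\in N^+(x)\cap S$ together cover at least $(1-\epsilon)n$ vertices.
\item[(ii)] All but at most $\epsilon n$ vertices lie outside $S$ and have at most $\sigma_k(\cG)$ neighbors in $S$.
\end{enumerate}
\end{lemma}

The second lemma says that if many pieces are attached to the same two vertices, then those two vertices cut almost all the pieces off from any given third vertex, as far as short paths are concerned. Throughout the paper,
\[
L=t(2k+1).
\]

\begin{lemma}[Separation lemma]\label{lem:sep}
Let $G$ have no $K_{3,t}$ minor, and let $u,u',v$ be distinct vertices. Let $X_1,X_2,\dots$ be disjoint connected subsets of $V(G)\setminus\{u,u'\}$, each adjacent to both $u$ and $u'$. Then at most $L$ of these sets can be reached from $v$ by a path of length at most $k$ in $G-\{u,u'\}$.
\end{lemma}

We will say that we apply this lemma \emph{to the pair $u,u'$ from $v$}.

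Isolating a bounded set of heavy vertices and sorting the others by their neighbors in it is a known technique. Cox and Martin~\cite{CM} use it to count subgraphs of sparse $K_{3,3}$-free graphs, and Dailly et al.~\cite{DDGHV} make a related reduction for undirected planar graphs of diameter three. The use of the sets $W_k$ to meet short paths is also standard; see, for example, Dvo\v{r}\'ak~\cite{D}.

\subsection{Proofs of the reduction lemmas}

\paragraph{Hubs.}
We first show that few vertices of a ball can share many neighbors.

\begin{prop}\label{prop:common}
Let $\cG$ and $k$ be as in Lemma~\ref{lem:hub}, and put $m=\sigma_k(\cG)+1$. Let $D$ have out-degrees at most $d$, with $G\in\cG$. For every vertex $h$ and every set $A$ of $m$ vertices, only $O(d^{k-2})$ vertices of $B_{k-1}(h)$ are adjacent to all of $A$. The implied constant depends only on $\cG$ and $k$.
\end{prop}

\begin{proof}
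Choose a rooted forest $F$ of height at most $k-2$ with $K_m\vee F\notin\cG$. Let $F_\ell$ consist of $\ell$ complete $\ell$-ary trees of height $k-2$, where $\ell$ is so large that $F_\ell$ contains $F$ and $m$ further vertices. Contracting those vertices into $\overline{K_m}$ shows that $\overline{K_m}\vee F_\ell$ has $K_m\vee F$ as a minor. Hence $\overline{K_m}\vee F_\ell$ is not a minor of $G$.

Take a breadth-first tree from $h$, truncated at depth $k-1$. Call a vertex at depth $k-1$ \emph{good} if it is adjacent to all of $A$. Working upwards, call a vertex of smaller depth good if it has more than $\ell$ good children and does not lie in $A\setminus\{h\}$.

Suppose that $h$ is good. Then $h$ is the root of a complete $(\ell+1)$-ary subtree of height $k-1$ whose non-root vertices avoid $A$ and whose leaves are adjacent to all of $A$. Delete $h$. Working downwards, contract into each remaining internal vertex the subtree of one of its children. This produces $\overline{K_m}\vee F_\ell$ as a minor, so $h$ is not good.

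For a good vertex $y$ at depth $k-1$, let $u$ be its deepest ancestor that is not good. At most $md^{k-2}$ vertices $y$ have $u\in A\setminus\{h\}$. In every other case, $u$ has at most $\ell$ good children and $y$ descends from one of them. For each possible depth $j$ of $u$, this accounts for at most $d^j\cdot\ell\cdot d^{k-2-j}$ vertices $y$. Including the vertices of depth less than $k-1$, the total is at most $(m+k\ell+2)d^{k-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
By Theorem~\ref{thm:wcol}, we can order the vertices so that $|W_k(y)|\le w$ for all $y$, where $w$ depends only on $\cG$ and $k$. Let $S$ be the set of vertices that lie in $W_k(y)$ for at least $\epsilon n/(3w)$ choices of $y$. Then $|S|\le3w^2/\epsilon$.

Fix $x\notin S$. At most $\epsilon n/3$ vertices $y$ are such that $W_k(y)$ meets $W_k(x)\setminus S$. For any other $y$, let $s$ be the least vertex on a shortest directed path from $x$ to $y$. Then $s\in W_k(x)\cap W_k(y)$, so $s\in S$. Either $x\to s$ and $y\in B_{k-1}(s)$, or $y\in B_{k-2}(s)$. The second alternative holds for at most $2|S|d^{k-2}$ vertices. If $K$ is large enough, the balls in (i) therefore miss at most $\epsilon n/2$ vertices.

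In particular, as $n>|S|$, all but $\epsilon n/2$ vertices lie in $\bigcup_{h\in S}B_{k-1}(h)$. Apply Proposition~\ref{prop:common} to every $h\in S$ and every $(\sigma_k(\cG)+1)$-subset of $S$. It follows that only $O(d^{k-2})$ vertices of this union lie in $S$ or have more than $\sigma_k(\cG)$ neighbors in $S$. This is at most $\epsilon n/2$ for large $K$, which proves (ii).
\end{proof}

\paragraph{Separation.}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Otherwise we can choose $L$ such sets that do not contain $v$. For each of them, let $Q_i$ be a path of length at most $k$ in $G-\{u,u'\}$ that starts at $v$ and meets $X_i$ only in its last vertex. Join $i$ and $j$ in an auxiliary graph if $Q_i$ meets $X_j$ or $Q_j$ meets $X_i$. This graph has $L$ vertices and at most $kL$ edges. By Tur\'an's theorem, it has an independent set $I$ of size $L/(2k+1)=t$.

The set $Z=\bigcup_{i\in I}(V(Q_i)\setminus X_i)$ is connected, and it is disjoint from and adjacent to every $X_i$ with $i\in I$. So $\{u\}$, $\{u'\}$, $Z$ and these $t$ sets form a $K_{3,t}$ minor.
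\end{proof}

\subsection{Minor-closed classes}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Write $s=\sigma_k(\cG)$ and fix $0<\epsilon<1$. If $n\ge Kd^{k-2}$, then Lemma~\ref{lem:hub}(ii) gives a vertex $x\notin S$ with at most $s$ neighbors in $S$. Part (i) now yields $(1-\epsilon)n\le s(1+d+\dots+d^{k-1})$. Since $\epsilon$ is arbitrary, the upper bound follows.

For the lower bound, assume $s\ge1$. Take vertices $a_1,\dots,a_s$ with all arcs between them. Make each $a_i$ the root of its own complete $(d-s)$-ary out-tree of height $k-1$, and let every non-root vertex point to all of $a_1,\dots,a_s$. This is a $(d,k)$-digraph with at least $s(d-s)^{k-1}$ vertices. Its underlying graph is $K_s\vee F$ for a rooted forest $F$ of height $k-2$, and so lies in $\cG$.
\end{proof}

\section{Constructions and diameter two}\label{sec:construct}

\begin{prop}\label{prop:two}
For $d\ge3$ there is a planar $(d,2)$-digraph with $2d+2$ vertices. For fixed $t\ge3$ and large $d$, no $K_{3,t}$-minor-free $(d,2)$-digraph has more.
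\end{prop}

\begin{proof}
Take vertices $a,b,x_1,\dots,x_d,y_1,\dots,y_d$. For each $i$, add the arcs $a\to x_i$, $b\to y_i$, $x_i\to y_i$ and $y_i\to x_i$, and let both $x_i$ and $y_i$ point to $a$ and $b$. The underlying graph is a subgraph of a bipyramid, hence planar. Each $x_i$ and $y_i$ reaches everything within two steps through $a$ or $b$. The vertex $a$ reaches $y_i$ and $b$ through $x_i$, and symmetrically for $b$.

For the upper bound, suppose that $n\ge2d+3$, and apply Lemma~\ref{lem:hub} with $\epsilon=1/4$. Since $3n/4>d+1$, every vertex outside $S$ points to at least two vertices of $S$. For large $d$, some pair $a,b\in S$ therefore has more than $L$ common in-neighbors. Let $z\notin\{a,b\}$. By Lemma~\ref{lem:sep}, one of these in-neighbors, say $x$, is not joined to $z$ by a path of length at most two in $G-\{a,b\}$. Since $\dist(x,z)\le2$, we have $a\to z$ or $b\to z$. Thus $n\le2d+2$, a contradiction.
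\end{proof}

For $k\ge3$ and $1\le j\le k-1$, put
\[
\tau_j=\sum_{i=0}^{k-1-j}(d-1)^i .
\]
This is the size of a complete $(d-1)$-ary tree that starts at depth $j$ and ends at depth $k-1$. Note that $\tau_j=1+(d-1)\tau_{j+1}$ for $j\le k-2$, and that the number in~\eqref{eq:M} is $M=1+d\tau_1$.

\begin{prop}\label{prop:construct}
Let $d\ge3$. There is a planar $(d,3)$-digraph with $M+1=d^2+2$ vertices. For $k\ge4$, there is a planar $(d,k)$-digraph with $M+1+(d-1)^{k-4}$ vertices.
\end{prop}

\begin{proof}
Let $a$ point to $c_1,\dots,c_d$, and make each $c_i$ the root of a complete $(d-1)$-ary out-tree of height $k-2$. Let every vertex of these trees, except $c_1$, point to $a$. So far there are $M$ vertices. Add a vertex $b$ with $c_1\to b$ and $b\to c_2,\dots,c_d$. The last arc leaving $b$ is used as follows.
\begin{itemize}
\item If $k=3$, add $b\to a$.
\item If $k\ge4$, add a vertex $b'$ with $b\to b'$, $b'\to a$ and $b'\to c_1$. If $k\ge5$, also let $b'$ point to the roots of $d-2$ new complete $(d-1)$-ary out-trees of height $k-5$, all of whose vertices point to $a$.
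\end{itemize}
The order is as claimed, because $(d-2)\tau_4=(d-1)^{k-4}-1$ for $k\ge5$. All out-degrees are at most $d$.

We have $B_{k-1}(a)=V(D)$, so every vertex pointing to $a$ reaches everything within $k$ steps. It remains to check $c_1$ and $b$. Both reach $a$ and every $c_i$ within two steps. Every vertex other than $a$ is within distance $k-2$ from some $c_i$. Hence the diameter is at most $k$.

The vertices $a,b,c_1,\dots,c_d$ span $K_{2,d}$. The edge $ab$ (if $k=3$) or the vertex $b'$ (if $k\ge4$) can be drawn in a face incident to $c_1$. The rest of $G$ is obtained by gluing, along edges $ac_i$ or $ab'$, graphs consisting of a tree and the universal vertex $a$. Such graphs are planar, and gluing along an edge preserves planarity.
\end{proof}

\section{The structure of large digraphs}\label{sec:tree}

For the rest of the paper, fix $k\ge3$ and $t\ge3$, and let $D$ be a $(d,k)$-digraph with no $K_{3,t}$ minor in $G$. Implied constants depend only on $k$ and $t$. Put
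\[
\gamma=\frac1{100L},\qquad\epsilon=\frac{\gamma^2}{3}.
\]
Assume that $n\ge K'd^{k-2}$, where $K'$ is sufficiently large in terms of $k$ and $t$, and let $S$ be given by Lemma~\ref{lem:hub}. Thus $|S|=O(1)$, with a bound that does not depend on $K'$, and every vertex outside $S$ points to a vertex of $S$.

Call $r\in S$ a \emph{center} if $|B_{k-1}(r)|\ge(1-\epsilon)n$. Since $K_2\vee K_{1,t}$ contains $K_{3,t}$, the class of $K_{3,t}$-minor-free graphs has $\sigma_k\le1$. By the two parts of Lemma~\ref{lem:hub}, all but $\epsilon n$ vertices point to a center.

Let $a$ be a center of largest in-degree, and fix a breadth-first tree from $a$. Depths, children and descendants always refer to this tree, and $T_v$ is the set of descendants of $v$. Let $C$, $Y$ and $E$ be the sets of vertices at depths $1$, $k-1$ and $k$, respectively. Then $|C|\le d$ and
\begin{equation}\label{eq:Y}
|Y|\ge(1-\epsilon)n-2d^{k-2}\ge(1-2\epsilon)n .
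\end{equation}
A vertex at depth $j\le k-1$ has at most $d^{k-1-j}$ descendants in $Y$.

We will also use the following consequence of the absence of $K_{3,t}$.
\begin{equation}\label{eq:one}
\begin{gathered}
\text{For each vertex $u$, all but $O(1)$ neighbors of $u$ lie outside $S$}\\
\text{and have at most one neighbor in $S\setminus\{u\}$.}
\end{gathered}
\end{equation}

\subsection{Centers and oriented digraphs}

The next lemma shows that a hub can reach many vertices of $Y$ quickly only by pointing to their ancestors in $C$.

\begin{lemma}\label{lem:route}
For every $r\in S$, all but $O(d^{k-2})$ vertices of $B_{k-1}(r)\cap Y$ descend from a vertex of $N^+(r)\cap C$.
\end{lemma}

\begin{proof}
We may assume that $r\ne a$. For $y\in Y$, let $c(y)$ and $e(y)$ be its ancestors at depths $1$ and $2$. Consider the vertices $y\in B_{k-1}(r)\cap Y$ with $c(y)\notin N^+(r)$. Discard those for which $T_{c(y)}$ meets $S$, and those lying in $B_{k-2}(s)$ for some $s\in S$. Only $O(d^{k-2})$ vertices are discarded.

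For each remaining $y$, take a shortest directed path $P_y$ from $r$ to $y$. It has length $k-1$ and meets $S$ only in $r$. It also avoids $c(y)$, since $\dist(r,c(y))\ge2$ and $\dist(c(y),y)=k-2$. It suffices to show that $e(y)$ takes only $O(d)$ values. As $e(y)\notin S$, it points to some $s\in S$.

Suppose first that $s\ne r$. Fix $s$ and $c=c(y)$. Apply Lemma~\ref{lem:sep} to the pair $c,s$ from $r$, with the sets $T_e$ for the children $e$ of $c$ that point to $s$. The paths $P_y$ show that there are at most $L$ values of $e(y)$. Summing over $c$ and $s$ gives at most $d|S|L$ values.

Now suppose that $s=r$. Fix the second vertex $x$ of $P_y$, which can be done in at most $d$ ways. Apply Lemma~\ref{lem:sep} to the pair $a,r$ from $x$, with those sets $T_c$, $c\in C$, that avoid $S$ and are adjacent to $r$. This leaves at most $L$ values of $c(y)$. For each such value $c$, apply the lemma to the pair $c,r$ from $x$, with the sets $T_e$ for the children $e$ of $c$ that point to $r$. This leaves at most $L$ values of $e(y)$. The total in this case is at most $dL^2$.
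\end{proof}

\begin{lemma}\label{lem:centers}
If $r$ is a center, then at least $(1-4\epsilon)n$ vertices of $Y$ descend from $N^+(r)\cap C$. There is at most one center other than $a$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Y}, we have $|B_{k-1}(r)\cap Y|\ge(1-3\epsilon)n$. The first statement follows from Lemma~\ref{lem:route}, as $K'$ is large. If there were two centers other than $a$, then at least $(1-8\epsilon)n\ge td^{k-2}$ vertices of $Y$ would descend from their common out-neighbors in $C$. There would be at least $t$ such out-neighbors, all adjacent to $a$, giving a $K_{3,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
For the lower bound, take a complete $(d-1)$-ary out-tree of height $k-2$ with root $c$. Add a vertex $a$ with $a\to c$, and let every tree vertex other than $c$ point to $a$. This is a planar oriented $(d,k)$-digraph with more than $(d-1)^{k-2}$ vertices.

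For the upper bound, suppose that $D$ is oriented and $n\ge K'd^{k-2}$. No vertex of $C$ points to $a$. By~\eqref{eq:one} with $u=a$, all but $O(1)$ vertices of $C$ lie outside $S$ and point to exactly one vertex of $S$. That vertex is a center by Lemma~\ref{lem:hub}(i). Since $|C|\ge K'/2$ by~\eqref{eq:Y}, there is a center $b\ne a$. It is unique, so all but $O(1)$ vertices of $C$ point to $b$. As $D$ is oriented, $|N^+(b)\cap C|=O(1)$. Lemma~\ref{lem:centers} now gives $n=O(d^{k-2})$, a contradiction for large $K'$.
\end{proof}

\subsection{Nearly extremal digraphs}\label{sec:near}

From now on, assume that $d$ is sufficiently large and that
\[
n\ge(1-\epsilon)d^{k-1}.
\]
This holds whenever $n\ge M$. Write $f(v)=|N^+(v)\cap C|$.

\begin{defn}
A vertex of $C$ is \emph{rich} if it has at least $(1-\gamma)d^{k-2}$ descendants in $Y$, and $R$ is the set of rich vertices. Let $A$ be the set of vertices of $C$ with at least $d^{k-2}/10$ descendants that lie in $Y$ and point to $a$. A \emph{twin} is a vertex $b\ne a$ with $f(b)\ge(1-2\gamma)d$.
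\end{defn}

There is at most one twin, since two twins and $a$ would have at least $t$ common neighbors. A rich vertex $c$ has at least $(1-\gamma)d$ children with a descendant in $Y$, so $f(c)\le\gamma d$. We also have
\begin{equation}\label{eq:RA}
|R|\ge(1-\gamma)d\qquad\text{and}\qquad|A|\ge d/3 .
\end{equation}
Indeed, \eqref{eq:Y} gives $(d-|R|)\gamma d^{k-2}\le d^{k-1}-|Y|\le\gamma^2d^{k-1}$, which is the first bound. For the second, there are at most two centers, so $a$ has in-degree at least $(1-\epsilon)n/2$. By~\eqref{eq:Y}, at least $0.45d^{k-1}$ vertices of $Y$ point to $a$. Their number is at most $|A|d^{k-2}+d^{k-1}/10$.

\begin{lemma}\label{lem:point}
If $f(u)\le\gamma d$, then all but $O(1)$ neighbors of $u$ point to $a$ or to a twin.
\end{lemma}

\begin{proof}
Let $x\notin S$. By Lemma~\ref{lem:hub}(i) and~\eqref{eq:Y}, the balls $B_{k-1}(s)$ with $s\in N^+(x)\cap S$ cover at least $(1-3\epsilon)n\ge(1-4\epsilon)d^{k-1}$ vertices of $Y$. Lemma~\ref{lem:route} gives
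\[
\sum_{s\in N^+(x)\cap S}f(s)\ge(1-4\epsilon)d-O(1)\ge(1-\gamma)d .
\]
By~\eqref{eq:one}, for all but $O(1)$ neighbors $x$ of $u$, this sum has at most one term other than $f(u)$. That term must exist and be at least $(1-2\gamma)d$, so it comes from $a$ or from a twin.
\end{proof}

The next lemma has no exceptional vertices, and this is what makes an exact count possible.

\begin{lemma}\label{lem:two}
For every rich vertex $c$ and every vertex $v$, we have $\dist(v,c)\le2$.
\end{lemma}

\begin{proof}
Suppose that $\dist(v,c)\ge3$, so that $\dist(v,a)\ge2$. By Lemma~\ref{lem:point}, there is a vertex $r$, equal to $a$ or to the twin, for which at least $d/3$ children $e$ of $c$ satisfy
\[
e\to r,\qquad T_e\cap Y\ne\varnothing,\qquad r\notin T_e .
\]
Here $r\ne c$, because $f(c)\le\gamma d$. For each such $e$, let $P_e$ be a shortest directed path from $v$ to some vertex of $T_e\cap Y$. This path avoids $c$, since otherwise its length would be at least $3+(k-2)$. It avoids $a$, since otherwise its length would be at least $2+(k-1)$.

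We apply Lemma~\ref{lem:sep} to the pair $c,r$ and the sets $T_e$, from several vertices. Applied from $v$, it shows that at most $L$ of the paths $P_e$ avoid $r$. This is a contradiction if $r=a$, so $r$ is the twin.

On each remaining path, let $x$ be the successor of $r$. If $x\in C$, then the edge $ax$ followed by the rest of $P_e$ is a path of length at most $k$ from $a$ to $T_e$ in $G-\{c,r\}$. Applying the lemma from $a$ shows that this occurs for at most $L$ children $e$ in total. The twin has at most $2\gamma d$ out-neighbors $x$ outside $C$, and applying the lemma from $x$ shows that each occurs for at most $L$ children. Thus $d/3\le2L+2\gamma Ld=2L+d/50$, which is false for large $d$.
\end{proof}

\begin{lemma}\label{lem:deep}
If $k\ge4$, then $E=\varnothing$. If $k=3$ and $c\in C$ has more than $L$ children pointing to $a$, then $\dist(c,z)=2$ for every $z\in E$.
\end{lemma}

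\begin{proof}
Let $z\in E$. Then $\dist(c,z)\ge k-1$ for every $c\in C$, and a directed path of length at most $k$ to $z$ from a vertex other than $a$ avoids $a$.

Suppose that $k=3$ and that $c$ is as stated. Apply Lemma~\ref{lem:sep} to the pair $a,c$ from $z$. For some child of $c$ pointing to $a$, a shortest directed path to $z$ must pass through $c$. Hence $\dist(c,z)=2$.

Suppose that $k\ge4$, and take $c\in A$. A vertex at depth $k-2$ is different from $a$ and $c$, so fewer than $t$ of its children point to both. Hence at least $d^{k-2}/10-td^{k-3}$ vertices $x\in T_c\cap Y$ point to $a$ but not to $c$. They lie in more than $L$ of the sets $T_e$, where $e$ is a child of $c$. A shortest directed path from such an $x$ to $z$ avoids $a$. It also avoids $c$, since $2+(k-1)>k$. This contradicts Lemma~\ref{lem:sep}, applied to the pair $a,c$ from $z$.
\end{proof}

\section{The exact order}\label{sec:exact}

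We keep the notation of Section~\ref{sec:near}. A vertex is \emph{internal} if its depth is between $1$ and $k-2$. For an internal vertex $v$, put
\[
\delta(v)=d-1-(\text{number of children of }v).
\]
An out-neighbor of $v$ that is not a child of $v$ is \emph{spare}. Thus $v$ has at most $\delta(v)+1$ spare out-neighbors. Call an internal vertex \emph{full} if $\delta(v)=-1$. A full vertex has no spare out-neighbor, and in particular does not point into $C$.

For an internal vertex $v$, let $Z(v)$ consist of $v$ and those of its children that are not full. This is a connected set avoiding $a$. Say that $v$ \emph{covers} $c\in C$ if a child of $v$ points to $c$. Such a child lies in $Z(v)$.

\begin{lemma}\label{lem:full}
A full vertex $v$ covers every vertex of $R\setminus\{v\}$, and there is at most one full vertex.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:two}. If $v$ and $v'$ are distinct full vertices, then $Z(v)$, $Z(v')$ and $\{a\}$ are disjoint, and all are adjacent to each vertex of $R\setminus\{v,v'\}$. This gives a $K_{3,t}$ minor.
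\end{proof}

\subsection{Diameter at least four}

\begin{theorem}\label{thm:four}
If $k\ge4$, then $n\le M+1+(d-1)^{k-4}$.
\end{theorem}

\begin{proof}
We may assume that $n>M$. By Lemma~\ref{lem:deep}, all depths are at most $k-1$. Write $j(u)$ for the depth of $u$. Induction from the bottom of the tree, using $\tau_j=1+(d-1)\tau_{j+1}$, gives
\begin{equation}\label{eq:subtree}
|T_v|=\tau_{j(v)}-\sum_{u\in T_v\text{ internal}}\delta(u)\,\tau_{j(u)+1}\qquad(v\ne a).
\end{equation}
By Lemma~\ref{lem:full}, at most one $\delta(u)$ is negative, and its term has absolute value at most $\tau_2=O(d^{k-3})$. Since $1+\sum_{c\in C}|T_c|>1+d\tau_1$, it follows that $|C|=d$ and that $|T_c|\ge\tau_1-\tau_2$ for every $c\in C$. Only $O(d^{k-3})$ vertices of $T_c$ lie outside $Y$. So every vertex of $C$ is rich, and Lemma~\ref{lem:two} applies to all of $C$.

Moreover, there is exactly one full vertex $v$. Writing $j=j(v)$, we obtain
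\begin{equation}\label{eq:gain}
n-M=\tau_{j+1}-\sum_{u\ne v\text{ internal}}\delta(u)\,\tau_{j(u)+1},
\end{equation}
and all terms of the sum are nonnegative. If $j=k-2$, then $n-M\le1$. So assume that $j\le k-3$.

Call a connected set $Z$ avoiding $a$ \emph{large} if all but at most three vertices of $C$ lie outside $Z$ and are adjacent to $Z$. Two disjoint large sets, together with $a$, would give a $K_{3,t}$ minor. By Lemma~\ref{lem:full}, the set $Z(v)$ is large.

\begin{claim}\label{cl:indep}
No arc joins two vertices of $C$.
\end{claim}

\begin{proof}
Since $n>M$ and $\tau_2\ge\tau_{j+1}$, equation~\eqref{eq:gain} forces $\delta(c)=0$ for all $c\in C\setminus\{v\}$. Thus each vertex of $C$ has at most one spare out-neighbor. Suppose that $c\to c'$ with $c,c'\in C$. Then $c\ne v$. By Lemma~\ref{lem:two}, the vertex $c$ covers all of $C$ except possibly $c$, $c'$ and one out-neighbor of $c'$. So $Z(c)$ is large. It is disjoint from $Z(v)$, because $v$ is full and $c$ is not a child of $v$. This is a contradiction.
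\end{proof}

Each child $z$ of $v$ is internal and satisfies $\delta(z)\ge f(z)-1$. Call $z$ \emph{tight} if equality holds. All spare out-neighbors of a tight child $z$ lie in $C$. By Lemma~\ref{lem:two} and Claim~\ref{cl:indep}, every vertex of $C$ is then an out-neighbor of $z$ or is covered by $z$. Hence $Z(z)$ is large, and so at most one child of $v$ is tight. Summing over the children of $v$, and using Lemma~\ref{lem:full}, we get
\begin{equation}\label{eq:children}
\sum_z\delta(z)\ \ge\ \sum_zf(z)-1\ \ge\ |C\setminus\{v\}|-1\ \ge\ d-2 .
\end{equation}
If $\sum_z\delta(z)\ge d-1$, then~\eqref{eq:gain} gives $n-M\le\tau_{j+1}-(d-1)\tau_{j+2}=1$.

Otherwise, equality holds throughout~\eqref{eq:children}. Then $v\in C$, no child of $v$ points to $v$, and $v$ has a tight child $b$. Now~\eqref{eq:gain} gives
\[
n-M\le\tau_2-(d-2)\tau_3=1+\tau_3 .
\]
For $k=4$ we have $\tau_3=1$, and we are done.

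Let $k\ge5$. Since $b$ is tight and does not point to $v$, some child $b'$ of $b$ points to $v$. This vertex has depth $3$, so it is internal. If $\delta(b')=0$, then $v$ is its only spare out-neighbor. As $v$ does not point into $C$, Lemma~\ref{lem:two} would show that $b'$ covers $C\setminus\{v\}$. Then $Z(b')$ would be large and disjoint from $Z(v)$, which is impossible. Hence $\delta(b')\ge1$, and~\eqref{eq:gain} gives
\[
n-M\le1+\tau_3-\tau_4=1+(d-1)^{k-4}.\qedhere
\]
\end{proof}

\subsection{Diameter three}

When $k=3$, vertices at depth $k$ can exist, and we must weigh them against the arcs needed to reach them.

\begin{theorem}\label{thm:three}
If $k=3$, then $n\le d^2+2$.
\end{theorem}

\begin{proof}
Suppose that $n\ge d^2+3$. The internal vertices are those of $C$, and
\[
n=1+d|C|-\sum_{c\in C}\delta(c)+|E| .
\]
Call $c\in C$ \emph{lean} if $\delta(c)\le0$. A lean vertex is rich and has at most one spare out-neighbor. Let $m=d-|R|$, let $p$ be the number of rich vertices that are not lean, and let $\varphi\in\{0,1\}$ be the number of full vertices. Every $c\in C\setminus R$ has $\delta(c)>\gamma d-1\ge2$. Therefore
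\begin{equation}\label{eq:E}
|E|\ \ge\ 2+d(d-|C|)+\sum_{c\in C}\delta(c)\ \ge\ 2-\varphi+2m+p .
\end{equation}
In particular, $E\ne\varnothing$. Whenever $c\in C$ and $z\in E$ satisfy $\dist(c,z)=2$, fix a vertex $u(c,z)$ with $c\to u(c,z)\to z$. Such a vertex lies in $Y$.

\begin{claim}\label{cl:notwin}
There is no twin.
\end{claim}

\begin{proof}
Suppose that $b$ is a twin, and put $A^*=A\cap R\cap N^+(b)$. By~\eqref{eq:RA}, we have $|A^*|\ge d/4$. By Lemma~\ref{lem:deep}, the vertex $u(c,z)$ is defined for all $c\in A^*$ and $z\in E$.

If $E=\{b\}$, then~\eqref{eq:E} shows that there is a full vertex $v$. The disjoint sets $\{a\}$, $\{b\}$ and $Z(v)$ are all adjacent to each vertex of $A^*\setminus\{v\}$, which is impossible. So $E\setminus\{b\}\ne\varnothing$.

For each $z\in E\setminus\{b\}$, fewer than $t$ vertices $c\in A^*$ have $u(c,z)\ne b$. Otherwise $z$ and the corresponding vertices $u(c,z)$ would form, along with $\{a\}$ and $\{b\}$, one side of a $K_{3,t}$ minor. It follows that $b\in Y$, that $E\subseteq N^+(b)$, and that all but at most $t$ vertices of $A^*$ point to $b$. In particular,
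\[
|E|\le d-f(b)\le2\gamma d .
\]
Since $|E|>m$ by~\eqref{eq:E}, we have $f(b)<|R|$. Choose $c'\in R\setminus N^+(b)$.

By Lemma~\ref{lem:two}, every $c\in A^*$ has a directed path of length at most two to $c'$, and this path avoids $b$. Apply Lemma~\ref{lem:sep} to the pair $a,b$ from $c'$. For all but $L$ vertices $c\in A^*$, the path goes through $a$, so that $c\to a$. Allowing for the parent of $b$, all but $L+t+1$ vertices of $A^*$ have both $a$ and $b$ as spare out-neighbors. Thus $p\ge d/4-O(1)>|E|$, contrary to~\eqref{eq:E}.
\end{proof}

By Claim~\ref{cl:notwin} and Lemma~\ref{lem:point}, every rich vertex has more than $L$ children pointing to $a$. So $u(c,z)$ is defined for all $c\in R$ and $z\in E$.

\begin{claim}\label{cl:lean}
There are only $O(1)$ lean vertices, and $|E|\ge d-O(1)$.
\end{claim}

\begin{proof}
First let $c$ be a lean vertex that does not point to $a$. Its spare out-neighbor, if it has one, is neither $a$ nor a twin, and so points to fewer than $(1-2\gamma)d$ vertices of $C$. By Lemma~\ref{lem:two} and~\eqref{eq:RA}, the vertex $c$ covers at least $\gamma d/2$ vertices of $C\setminus\{c\}$. For two different choices of $c$, these covered sets share fewer than $t$ vertices, since otherwise $a$ and the two sets $Z(c)$ would give a $K_{3,t}$ minor. If there were $\lceil4/\gamma\rceil$ such vertices $c$, then by Bonferroni's inequality the union of the covered sets would have size at least $2d-O(1)>|C|$. Hence all but $O(1)$ lean vertices point to $a$.

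If a lean vertex $c$ points to $a$, then all its other out-neighbors are children. So $Z(c)$ is adjacent to $a$ and to every vertex of $E$.

Suppose that $E=\{z\}$. By~\eqref{eq:E}, there is a full vertex $v$, and $m=p=0$. So there are $d$ lean vertices, and $d-O(1)$ of them point to $a$. Their sets $Z(c)$ are all adjacent to $\{a\}$, $\{z\}$ and $Z(v)$, which is impossible.

Thus $|E|\ge2$. Using $a$ and two vertices of $E$, we see that fewer than $t$ lean vertices point to $a$. There are therefore $O(1)$ lean vertices in all. Hence $p\ge d-m-O(1)$, and~\eqref{eq:E} gives $|E|\ge d-O(1)$.
\end{proof}

\begin{claim}\label{cl:b}
Some $b\in Y$ points to every vertex of $E$ and has at least $d/(2t)$ rich in-neighbors.
\end{claim}

\begin{proof}
Let $z,z'\in E$ be distinct. We first show that fewer than $4t$ rich vertices $c$ have $u(c,z)\ne u(c,z')$. Otherwise, color $Y$ red and blue uniformly at random. For some coloring, at least $t$ of these vertices $c$ have $u(c,z)$ red and $u(c,z')$ blue. Group the red intermediate vertices with $z$ and the blue ones with $z'$. The two resulting connected sets and $\{a\}$ are all adjacent to these $t$ vertices, a contradiction.

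Also, fewer than $t$ vertices of $Y$ point to both $z$ and $z'$, because each of them is adjacent to the connected set $\{a\}\cup C$. Consequently, some $b\in Y$ equals $u(c,z)$ for at least $(|R|-4t)/t\ge d/(2t)$ rich vertices $c$. This number exceeds $4t$. So for every $z''\in E\setminus\{z\}$, one of these vertices $c$ has $u(c,z'')=u(c,z)=b$, and hence $b\to z''$.
\end{proof}

Fix such a vertex $b$. Then $|E|\le d$ and $f(b)\le d-|E|=O(1)$. By Lemma~\ref{lem:point} and Claim~\ref{cl:notwin}, all but $O(1)$ vertices of $E$ point to $a$.

Now let $c$ be any lean vertex. If $c$ does not point to $b$, then $\{c\}\cup\{u(c,z):z\in E\}$ is a connected set avoiding $a$ and $b$. This set, $\{a\}$ and $\{b\}$ are all adjacent to $d-O(1)$ vertices of $E$, which is impossible. So $c\to b$.

Suppose that $c$ is full, or that $b$ is a spare out-neighbor of $c$. Then every out-neighbor of $c$ other than $b$ is a child of $c$. By Lemma~\ref{lem:two}, every rich vertex outside $\{c\}\cup N^+(b)$ is adjacent to $Z(c)\setminus\{b\}$. The three connected sets $Z(c)\setminus\{b\}$, $\{a\}$ and $\{b\}$ are then all adjacent to at least $d/(2t)-O(1)$ rich in-neighbors of $b$. This is again impossible.

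We have shown that a lean vertex must be the parent of $b$ and cannot be full. Thus $\varphi=0$ and $p\ge d-m-1$. Inequality~\eqref{eq:E} now gives $|E|\ge d+1$, contradicting $E\subseteq N^+(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constructions in Propositions~\ref{prop:two} and~\ref{prop:construct} are planar. They therefore embed in every surface and have no $K_{3,t}$ minor for $t\ge3$. The matching upper bounds for $K_{3,t}$-minor-free digraphs are Proposition~\ref{prop:two} and Theorems~\ref{thm:four} and~\ref{thm:three}. For a surface of Euler genus $g$, take $t=2g+3$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\paragraph{Small degrees.}
Theorem~\ref{thm:main} says nothing about $d<d_0$, and we have not tried to optimize $d_0$. Some dependence on the surface is necessary, since every digraph embeds in a surface of large enough genus.

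\begin{question}
How does the least admissible $d_0$ grow with $k$ and with the genus? Is it bounded independently of $k$ for the sphere?
\end{question}

\paragraph{Oriented digraphs.}
Theorem~\ref{thm:oriented} determines only the order of magnitude.

\begin{question}
What is the coefficient of $d^{k-2}$ for planar oriented digraphs, and how does it depend on the surface?
\end{question}

\paragraph{Smaller classes.}
When $\sigma_k(\cG)=0$, Lemma~\ref{lem:hub} gives $\ord_\cG(d,k)=O(d^{k-2})$. Indeed, its two conclusions are then incompatible for $\epsilon=1/2$. Outerplanar graphs are an example for $k\ge3$. It would be interesting to find the correct exponent for every such class.

\paragraph{Bounded in-degree.}
Our constructions for $k\ge3$ have a vertex to which almost everything points. If in-degrees are also at most $d$, then $G$ has maximum degree at most $2d$, and the order on a fixed surface is $O(d^{\lfloor k/2\rfloor})$ by~\cite{NPW}. We have not determined the extremal orders for that variant.

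\begin{thebibliography}{99}

\bibitem{CM} C.~Cox and R.~R.~Martin. Counting paths, cycles and blow-ups in planar graphs. \emph{J. Graph Theory} 101 (2022), 521--558.

\bibitem{DDGHV} A.~Dailly, S.~Darmon, U.~Giocanti, C.~Hilaire and P.~Valicov. Largest planar graphs of diameter $3$ and fixed maximum degree -- connection with fractional matchings. arXiv:2507.18797, 2025.

\bibitem{D} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.} 34 (2013), 833--840.

\bibitem{FHS} M.~Fellows, P.~Hell and K.~Seyffarth. Large planar graphs with given diameter and maximum degree. \emph{Discrete Appl. Math.} 61 (1995), 133--153.

\bibitem{HS} P.~Hell and K.~Seyffarth. Largest planar graphs of diameter two and fixed maximum degree. \emph{Discrete Math.} 111 (1993), 313--322.

\bibitem{HOQRS} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.} 66 (2017), 129--144.

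\bibitem{KY} H.~A.~Kierstead and D.~Yang. Orderings on graphs and game coloring number. \emph{Order} 20 (2003), 255--264.

\bibitem{KS} M.~Knor and J.~\v{S}ir\'a\v{n}. Extremal graphs of diameter two and given maximum degree, embeddable in a fixed surface. \emph{J. Graph Theory} 24 (1997), 1--8.

\bibitem{MS} M.~Miller and J.~\v{S}ir\'a\v{n}. Moore graphs and beyond: a survey of the degree/diameter problem. \emph{Electron. J. Combin.}, Dynamic Survey DS14, second edition, 2013.

\bibitem{NPW} E.~Nevo, G.~Pineda-Villavicencio and D.~R.~Wood. On the maximum order of graphs embedded in surfaces. \emph{J. Combin. Theory Ser. B} 119 (2016), 28--41.

\bibitem{PW} G.~Pineda-Villavicencio and D.~R.~Wood. The degree-diameter problem for sparse graph classes. \emph{Electron. J. Combin.} 22(2) (2015), P2.46.

\bibitem{SM} R.~Simanjuntak and M.~Miller. Maximum order of planar digraphs. In \emph{Combinatorial Geometry and Graph Theory}, Lecture Notes in Comput. Sci. 3330, Springer, 2005, 159--168.

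\bibitem{T} S.~A.~Tishchenko. Maximum size of a planar graph with given degree and even diameter. \emph{European J. Combin.} 33 (2012), 380--396.

\end{thebibliography}

\end{document}
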